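# Two short proofs for parallel EF1 allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gowda, Hershkowitz, Huang and Kehne proved two headline theorems about allocating $m$ goods in parallel. For two additive agents, an EF1 allocation can be found in $O(\log m)$ depth and $O(m)$ work. For any fixed number $n$ of agents, the Round Robin allocation can be computed in NC. We give short, self-contained proofs of both. The first is cut-and-choose with one prefix sum. The second is repeated squaring of one explicit map. For fixed $n$, it also lowers the work from $O(m^{n+1})$ to $O(m^n\log m)$.

## 1. Known results and what is new

There are $n$ agents and a set $[m]=\{1,\dots,m\}$ of goods. Agent $i$ has values $v_i(g)\ge 0$, and $v_i(S)=\sum_{g\in S}v_i(g)$. A partition $(A_1,\dots,A_n)$ of the goods is *envy-free up to one good* (EF1) if, for all $i,j$ with $A_j\neq\varnothing$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$.

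Each agent's *list* orders the goods by decreasing value, with ties broken in any fixed order. In *Round Robin*, the agents take turns in a given cyclic order, and each takes the first remaining good on her list.

As in [1], we measure work and depth in the binary fork-join model, with unit-cost operations on values and array indices. A parallel loop over $N$ items has overhead $O(\log N)$ in depth and $O(N)$ in work. A sum of $N$ numbers has the same cost.

### Previous results

Garg and Psomas [2] computed EF1 allocations for two or three agents in $O(\log^2 m)$ depth and $O(m\log m)$ work. They ran the query algorithms of Oh, Procaccia and Suksompong [3], answering each query by a parallel sum.

Gowda, Hershkowitz, Huang and Kehne [1] then proved the following.

* **Two agents** [1, Theorem 1.1]. An EF1 allocation can be computed in $O(\log m)$ depth and $O(m)$ work.
* **Any fixed number of agents** [1, Theorem 1.2]. The Round Robin allocation can be computed in NC. The quantitative form [1, Theorem 3.1] has depth $O(n^2\log^2 m)$ and work $O(nm^{n+1})$.

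More recently, Lin, Liu, Tao and Zhou [4] found EF1 allocations with $O(n^8\log m)$ comparison queries. Dupré la Tour and Igarashi [5] gave a simpler algorithm with $O(n^5\log^2m)$ value queries. These algorithms do not compute the Round Robin allocation, and simulating them query by query does not give depth $O(\log m)$. The proofs in [1] are the only ones I know of for the two theorems above.

### Results

We reprove both theorems at full strength, without using any lemma of [1]. The other results of [1] are not treated here.

**Theorem A.** For two additive agents, an EF1 allocation can be computed deterministically in $O(\log m)$ depth and $O(m)$ work.

**Theorem B.** For $n$ additive agents in any given order, the Round Robin allocation, which is EF1, can be computed deterministically in
$$O(n\log^2 m)\ \text{ depth}\qquad\text{and}\qquad O\big(n(n+\log m)\,m^n\big)\ \text{ work}.$$
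In particular, it can be computed in NC for every fixed $n$.

Agents after the $m$-th never pick, so we may assume $n\le m$. Theorem B therefore implies Theorems 1.2 and 3.1 of [1]. It saves a factor $n$ in depth and, for fixed $n$, a factor $m/\log m$ in work.

### Credit

The protocol in Theorem A is the known discrete cut-and-choose [3, 6], also used in [2]. Our observation is that one prefix sum [7] replaces its binary search and already gives the bounds of [1].

Theorem B shares with [1] the idea of describing a state of Round Robin by one position in each list. Repeated squaring of a map is standard pointer jumping [8]. The new point is to let one step read a single list entry instead of playing a whole round. A step then consists of $n$ comparisons, and the set of remaining goods is never computed.

## 2. Proof of Theorem A

Let $P_k=v_1(\{1,\dots,k\})$, and let $g\in[m]$ be the least index with $P_g\ge P_m/2$. Then each of
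$$L=\{1,\dots,g-1\},\qquad R=\{g+1,\dots,m\}$$
is worth at most $P_m/2$ to agent 1.

> Agent 2 takes whichever of $L$ and $R$ she values more. Agent 1 takes the other, together with $g$.

Agent 1 receives at least half of her total value, so she has no envy. Removing $g$ from agent 1's bundle leaves the side that agent 2 declined. Hence the allocation is EF1.

To compute the $P_k$, place the values $v_1(k)$ at the leaves of a balanced binary tree. An upward pass finds the sum under each node. A downward pass gives each node the sum $p$ of all leaves to its left. The root has $p=0$. A left child inherits $p$, and a right child gets $p$ plus its sibling's sum. At leaf $k$ we have $P_k=p+v_1(k)$.

Since the $P_k$ are nondecreasing, each $k$ can tell from $P_{k-1}$, $P_k$ and $P_m$ whether it equals $g$. Two sums give $v_2(L)$ and $v_2(R)$, and one parallel loop writes the owners. Each of these steps takes $O(\log m)$ depth and $O(m)$ work. ∎

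## 3. Proof of Theorem B

The case $n=1$ is trivial, so assume $2\le n\le m$. Number the agents in picking order. Let $r_i(g)$ be the position of good $g$ on agent $i$'s list. Counting the goods ahead of each good gives all positions, and hence all lists, in $O(\log m)$ depth and $O(nm^2)$ work.

**Round Robin is the iteration of one map.** Let each agent read down her list, one entry per step, always resuming where she left off. On her turn she reads until she meets a good that nobody has read before. She takes it and passes the turn.

The goods taken are always exactly the goods read. So when an agent takes $g$, it is the first remaining good on her list, and this process is Round Robin.

If each agent $j$ has read $c_j$ entries, then $g$ is unread exactly when $r_j(g)>c_j$ for all $j$. A step therefore depends only on the current agent $i$ and the vector $c$, that is, on a state
$$(i,c)\in Q=[n]\times\{0,\dots,m\}^n .$$
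Explicitly, for $c_i<m$ let $g$ be entry $c_i+1$ of agent $i$'s list. The next state is
$$
F(i,c)=
\begin{cases}
(i+1,\ c+e_i) & \text{if } r_j(g)>c_j \text{ for all } j\quad(\text{agent } i \text{ takes } g),\\[2pt]
(i,\ c+e_i) & \text{otherwise.}
\end{cases}
$$
Here $e_i$ is the $i$-th unit vector, and agent $n+1$ means agent $1$. If $c_i=m$, every good has been taken, so the process halts and we set $F(i,c)=(i,c)$.

The process starts at $q_0=(1,\mathbf 0)$. It halts within $nm$ steps, because the lists have $nm$ entries in total.

**Square the map.** The algorithm has three stages.

1. Tabulate $F$ on all of $Q$ in parallel, storing each state as its table index.
2. Tabulate $F^2,F^4,F^8,\dots$ for exponents below $nm$. Each table comes from the previous one by $F^{2k}(q)=F^k(F^k(q))$, for all $q$ in parallel.
3. For all $0\le s<nm$ in parallel, compute $F^s(q_0)$, using one lookup for each nonzero binary digit of $s$. If in this state agent $i$ takes $g$, record $i$ as the owner of $g$.

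Stage 3 examines every step of the process, so it outputs the Round Robin allocation.

**Cost.** Since $n\le m$, we have $|Q|=n(m+1)^n\le 3nm^n$ and $\log(nm)=O(\log m)$. Stages 1 and 2 consist of $O(\log m)$ parallel loops over $Q$, each of depth $O(n\log m)$. The first loop does $O(n)$ work per state, and each later loop does $O(1)$. Stage 3 has depth $O(n+\log m)$ and work $O(nm(n+\log m))$. The totals are $O(n\log^2m)$ depth and $O(n(n+\log m)m^n)$ work.

**Fairness.** This is the standard argument. Agent $i$'s $k$-th pick precedes agent $j$'s $(k+1)$-st pick, so $i$ values the former at least as much as the latter. Summing over $k$ shows that $i$ does not envy $j$ once $j$'s first pick is removed. ∎

**Remark.** Suppose the values are binary integers. A sequential machine can iterate $F$ while storing only $(i,c)$ and a few counters, recomputing list positions by counting when it needs them. Thus, for fixed $n$, Round Robin is even computable in deterministic logarithmic space.

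## 4. Comparison with the earlier proofs

For two agents, [1] defines a recursive game on a binary tree, with four "utility gaps" at each node. It derives a recurrence for the gaps, proves two inequalities by a joint induction with a case analysis, and decomposes the tree along a root-to-leaf path to obtain EF1. Section 2 replaces all of this with the fact that each side of a weighted median has at most half the weight.

For Round Robin, [1] builds a residual instance for every configuration, filters all $n$ lists in parallel, and simulates a full round on the filtered lists. It then shows that the transitions form a forest, adds a super-sink, and extracts the execution path by parallel tree contraction and uncontraction. Section 3 replaces the round simulation with the two-line formula for $F$, and the path extraction with the identity $F^{2k}=F^k\circ F^k$. Its only parallel primitives are loops and sums.
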